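\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\ces{\mathcal{C}}
\def\cx{[\mathcal{C},X]}
\def\linf{L^\infty}
\def\mx{m_X}
\def\lmx{L^1(m_X)}
\def\vfi{\varphi}
\def\fix{\varphi_X}
\def\laf{{\Lambda(\varphi)}}
\def\marf{{M(\varphi)}}

\begin{document}

\title[Abstract Ces\`aro spaces]
{Abstract Ces\`aro spaces: Proofs by pointwise estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curbera and Ricker proved that the Ces\`aro space $\cx$ of a
rearrangement invariant space $X\ne\linf$ on $[0,1]$ is neither reflexive
nor rearrangement invariant. They also proved that, when both dilation
indices of $\vfi$ are non-trivial, $\cx$ is order isomorphic to an AL-space
for the Lorentz space $X=\laf$ but not for the Marcinkiewicz space
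$X=\marf$. We derive these theorems from pointwise inequalities. Two
intervals suffice to rule out rearrangement invariance. For Lorentz spaces,
the description of the associate space of $\cx$ is replaced by the
observation that a Ces\`aro average lies below the sum of an increasing and
a decreasing function. Each of the two assertions about AL-spaces turns out
to need only one index condition.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a rearrangement invariant (r.i.) space on $[0,1]$. The Ces\`aro
operator and the abstract Ces\`aro space of $X$ are
\[
\ces(f)(x):=\frac1x\int_0^xf(t)\,dt,\qquad
\cx:=\{f:\ces(|f|)\in X\},
\]
with $\|f\|_{\cx}:=\|\ces(|f|)\|_X$. Curbera and Ricker \cite{CR} studied
$\cx$, for $X\ne\linf$, through the vector measure $\mx(A):=\ces(\chi_A)$.
Their two main theorems on the structure of $\cx$ are the following.
First, neither $\cx$ nor its absolutely continuous part $\cx_a=\lmx$ is
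reflexive or r.i., \cite[Theorem 3.3]{CR}; this settled a conjecture from
\cite[Remark 3]{LM}. Second, if $0<\gamma_\vfi\le\delta_\vfi<1$, then
$[\ces,\laf]$ is order isomorphic to an AL-space and $[\ces,\marf]$ is not,
\cite[Theorem 3.6]{CR}. This note gives short proofs of both theorems; see
Theorems \ref{first} and \ref{second}. No result of \cite{CR} is assumed.

In \cite{CR}, non-reflexivity comes from a general theorem on $L^1$-spaces
of vector measures. A direct argument, which finds a copy of $L^1$ on an
inner subinterval, is due to Astashkin, Le\'snik and Maligranda,
\cite[Proposition 1]{ALM}; see also Kiwerski, Kolwicz and Maligranda,
\cite[\S4]{KKM}. It takes one line, and we reproduce it without any claim
to have improved it. The failure of rearrangement invariance is obtained in
\cite{CR} by computing with a function built from the derivative of the
fundamental function of $X$ (the case $X=L^p$ is in \cite{AM}). Here it
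follows from
\[
\|\chi_{[1-t,1]}\|_{\cx}\le t\,\|\chi_{[0,t]}\|_{\cx},\quad 0<t<1 .
\]

The greatest saving is in the second theorem. Its proof in \cite{CR}
combines a criterion for $\lmx$ to be an AL-space, the description of $\cx'$
by Le\'snik and Maligranda, \cite[Corollary 13]{LM}, and estimates for
rearrangements of weighted decreasing majorants. That description rests in
turn on a theorem of Sinnamon and on a weighted Calder\'on--Mityagin
interpolation theorem. It is also a basic tool in \cite{ALM}, where
Ces\`aro--Lorentz spaces are studied further. All of this is replaced below
by the inequality
\[
\ces(f)(x)\le\int_0^xf(s)\,ds+\int_x^1\frac{\ces(f)(s)}{s}\,ds,\quad f\ge0 .
\]
The first term on the right increases and the second decreases. On each of
these two classes of functions a Lorentz norm is a linear functional, so the
norm of $[\ces,\laf]$ is equivalent to a weighted $L^1$-norm.

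This argument has antecedents. On the half-line, the identification of
$[\ces,\laf]$ with a weighted $L^1$-space is due to Delgado and Soria
\cite{DS}; see also \cite[Theorem 8]{LM}. Pairing $\ces(|f|)$ with a fixed
weight and applying Fubini's theorem is modelled on that case. The displayed
inequality is a version for $[0,1]$ of the classical relation
$\ces\le\ces^*\ces$ on the half-line, $\ces^*$ being the Copson operator.
The endpoint $1$ was already handled by reflection in \cite{AM}; see
\cite[Lemma 10]{LM}.

Section 1 fixes the notation. Section 2 establishes what is needed about
$\mx$, and includes a short proof of the remaining theorem of \cite{CR},
namely its Theorem 2.1. The two main theorems are proved in Section 3. That
section uses Section 2 only to express its conclusions in terms of $\mx$.

\section{Preliminaries}

We write $\lambda$ for Lebesgue measure on $[0,1]$ and $\mathcal M$ for the
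measurable sets. Monotonicity is meant in the wide sense. A \emph{Banach
function space} (B.f.s.) is a Banach space $Y$ of classes of measurable
functions such that $|g|\le|f|$ and $f\in Y$ imply $g\in Y$ and
$\|g\|_Y\le\|f\|_Y$. Norm convergent sequences in $Y$ have a.e.\ convergent
subsequences. The closed subspace $Y_a$ consists of those $f\in Y$ for which
$\|f\chi_A\|_Y\to0$ as $\lambda(A)\to0$. The Fatou property is not assumed.
An \emph{AL-space} is a Banach lattice whose norm is additive on disjoint
elements.

A B.f.s.\ $X\neq\{0\}$ is \emph{r.i.}\ if the implication above holds with
$g^*\le f^*$ in place of $|g|\le|f|$, where $f^*$ is the decreasing
rearrangement of $|f|$. In this case $\linf\subseteq X\subseteq L^1$
continuously. If $X\ne\linf$, then the \emph{fundamental function}
$\fix(t):=\|\chi_{[0,t]}\|_X$ tends to $0$ as $t\to0$; see \cite[Ch.~II]{KPS}
or \cite[Theorem B]{KT}. The space $\cx$ is a B.f.s., \cite[Theorem 1]{LM},
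and it clearly contains $\linf$.

Let $\vfi\not\equiv0$ be increasing and concave on $[0,1]$, with
$\vfi(0)=0$. Then $\vfi(t)/t$ decreases. The \emph{Lorentz space} $\laf$ and
the \emph{Marcinkiewicz space} $\marf$ are the r.i.\ spaces with norms
\begin{align*}
\|u\|_\laf&:=\int_0^1u^*\,d\vfi
=\int_0^\infty\vfi\big(\lambda(\{|u|>\tau\})\big)\,d\tau,\\
\|u\|_\marf&:=\sup_{0<t\le1}\frac{\vfi(t)}t\int_0^tu^*(s)\,ds .
\end{align*}
Both have fundamental function $\vfi$. With
$\bar\vfi(t):=\sup\{\vfi(st)/\vfi(s):0<s\le\min(1,1/t)\}$, the
\emph{dilation indices} of $\vfi$ are
\[
\gamma_\vfi:=\lim_{t\to0^+}\frac{\log\bar\vfi(t)}{\log t},\qquad
\delta_\vfi:=\lim_{t\to\infty}\frac{\log\bar\vfi(t)}{\log t}.
\]
They enter only through two standard estimates: for some constant $K$ and
all $0<t\le1$,
\begin{align}
\int_0^t\frac{\vfi(s)}s\,ds&\le K\vfi(t) &&\text{if }\gamma_\vfi>0,
\label{lower}\\
\int_0^t\frac{ds}{\vfi(s)}&\le K\frac t{\vfi(t)} &&\text{if }\delta_\vfi<1.
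\label{upper}
\end{align}
To check them, let $h(t)$ be $\vfi(t)$ in the first case and $t/\vfi(t)$ in
the second. Then $h$ increases, and the index condition gives $a\in(0,1)$
with $h(at)\le h(t)/2$ on $(0,1]$. Summing over the intervals
$[a^{n+1}t,a^nt]$ yields $\int_0^th(s)\,ds/s\le2\log(1/a)\,h(t)$. In the
first case we also get $\vfi(0^+)=0$, so that $\vfi(t)=\int_0^t\vfi'(s)\,ds$.

For a $\sigma$-additive measure $m\colon\mathcal M\to X$, let $|m|$ be its
variation. The space $L^1(m)$ of $m$-integrable functions has the norm
\[
\|f\|_{L^1(m)}:=\sup_{\|x^*\|\le1}\int|f|\,d|x^*m| ,
\]
where $x^*m(A):=\langle m(A),x^*\rangle$ for $x^*\in X^*$. We use only that
$L^1(m)$ is a B.f.s., for the $m$-a.e.\ order, in which the simple functions
are dense; see \cite[Ch.~3]{ORS}.

\section{The vector measure $\mx$}

Put $\mx(A):=\ces(\chi_A)\in X$ for $A\in\mathcal M$, and
$F_y(x):=x^{-1}\chi_{[y,1]}(x)$ for $0<x,y\le1$. The null sets of $\mx$ are
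evidently those of $\lambda$.

\begin{thm}\label{measure}
For a r.i.\ space $X\ne\linf$ the following statements hold.
\begin{itemize}
\item[(a)] $\mx$ is $\sigma$-additive.
\item[(b)] $F\colon y\mapsto F_y\in X$ is a strongly measurable Pettis
density of $\mx$ with respect to $\lambda$.
\item[(c)] $|\mx|(A)=\int_A\|F_y\|_X\,dy$ for $A\in\mathcal M$. The measure
$|\mx|$ is $\sigma$-finite, and $F$ is Bochner integrable if $|\mx|$ is
finite.
\item[(d)] $\mx(\mathcal M)$ is relatively compact in $X$.
\end{itemize}
\end{thm}

\begin{proof}
(a) If $0<r\le1$ and $\lambda(A)\le r^2$, then
$\ces(\chi_A)(x)\le\min(1,r^2/x)\le\chi_{[0,r]}(x)+r$. Hence
\begin{equation}\label{small}
\|\mx(A)\|_X\le\fix(r)+r\fix(1).
\end{equation}
The right side tends to $0$ with $r$, which proves (a).

(b), (c) As in \cite{CR}, the bound $\|F_s-F_t\|_X\le\fix(t-s)/s$ for $s<t$
shows that $F$ is continuous on $(0,1]$. So $F$ is strongly measurable, and
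Bochner integrable on $[a,1]$ for each $a>0$. For $A\subseteq[a,1]$ we have
$\mx(A)=\int_AF_y\,dy$, because, by Fubini's theorem, the two sides have the
same integral over every measurable set. The variation of an indefinite
Bochner integral is the integral of the norm, \cite[Theorem II.2.4]{DU}.
Thus
\[
|\mx|(A)=\int_A\|F_y\|_X\,dy,\qquad
|x^*\mx|(A)=\int_A|\langle F_y,x^*\rangle|\,dy,\quad x^*\in X^*,
\]
first for $A\subseteq[a,1]$ and then, letting $a\to0$, for all $A$. The first
formula gives (c). By the second, $\langle F,x^*\rangle$ is integrable. So we
may let $a\to0$ in
$x^*\mx(A\cap[a,1])=\int_{A\cap[a,1]}\langle F_y,x^*\rangle\,dy$, which gives
(b).

(d) The vectors $\mx(A\cap[a,1])$ lie in the closed convex hull of the
compact set $\{0\}\cup F([a,1])$, and this hull is compact. By \eqref{small}
they converge to $\mx(A)$ as $a\to0$, uniformly in $A$. Hence
$\mx(\mathcal M)$ is totally bounded.
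\end{proof}

The identification that follows is part of \cite[Proposition 3.1]{CR}.

\begin{pro}\label{closure}
For a r.i.\ space $X\ne\linf$, both $\lmx$ and $\cx_a$ coincide
isometrically with the closure of the simple functions in $\cx$.
\end{pro}

\begin{proof}
Let $f$ be simple and $\|x^*\|\le1$. A Hahn decomposition of $x^*\mx$ gives a
simple function $s$ with $|s|=|f|$ and
\[
\int|f|\,d|x^*\mx|=\langle\ces(s),x^*\rangle\le\|\ces(|f|)\|_X .
\]
The reverse inequality holds when $x^*$ norms $\ces(|f|)$. So the norms of
the two B.f.s.\ $\lmx$ and $\cx$ agree on the simple functions, and the claim
for $\lmx$ follows by density. By \eqref{small}, the closed subspace $\cx_a$
contains the simple functions. Conversely, each $f\in\cx_a$ is the norm limit
of the functions $f\chi_{\{|f|\le n\}}$, and these are uniform limits of
simple functions.
\end{proof}

\section{The structure of $\cx$}

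We begin with reflexivity and rearrangement invariance.

\begin{thm}\label{first}
Let $X\ne\linf$ be a r.i.\ space and let $E$ be a closed subspace of $\cx$
containing the simple functions, for instance $\cx$ or $\lmx=\cx_a$.
\begin{itemize}
\item[(a)] $E$ is not reflexive.
\item[(b)] $E$ is not r.i., for its own norm or for an equivalent one. In
fact, there is $f\in E$ with $\ces(f^*)\equiv\infty$.
\end{itemize}
\end{thm}

\begin{proof}
(a) If $f$ vanishes outside $[1/3,2/3]$, then
\[
\|f\|_{L^1}\,\chi_{[2/3,1]}\le\ces(|f|)\le3\|f\|_{L^1}.
\]
On such functions the norms of $\cx$ and $L^1$ are therefore equivalent. So
the non-reflexive space $L^1([1/3,2/3])$ is a closed subspace of $E$.

(b) For $0<t<1$ we have $\ces(\chi_{[0,t]})\ge\chi_{[0,t]}$ and
$\ces(\chi_{[1-t,1]})\le t\chi_{[1-t,1]}$, the latter because
$1-(1-t)/x\le t$ for $0<x\le1$. Thus
\begin{equation}\label{ends}
\|\chi_{[1-t,1]}\|_{\cx}\le t\fix(t)\le t\,\|\chi_{[0,t]}\|_{\cx}.
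\end{equation}
The two intervals have the same length and $t$ is arbitrarily small, so the
first assertion is proved.

For the second, take $t_n\downarrow0$ with $\sum_n\fix(t_n)<\infty$. By
\eqref{ends}, the series $f:=\sum_nt_n^{-1}\chi_{[1-t_n,1]}$ converges
absolutely in $E$. Its rearrangement $f^*=\sum_nt_n^{-1}\chi_{[0,t_n)}$ has
infinite integral over every interval $[0,x]$ with $x>0$.
\end{proof}

\begin{rem}
An increasing, non-integrable function is also the witness in \cite{CR}; the
series above avoids having to compute its Ces\`aro average. For $E=\cx$, the
proofs of (a) and of the first assertion of (b) apply to $X=\linf$ as well.
\end{rem}

We turn to AL-spaces. The next lemma says that the Lorentz norm is equivalent
to a linear functional on a cone containing all the functions $\ces(|f|)$.

\begin{lem}\label{linear}
Suppose that $\gamma_\vfi>0$. Let $K$ be as in \eqref{lower} and put
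\[
g(s):=\vfi'(1-s)+\frac{\vfi(s)}s,\quad 0<s<1 .
\]
If $u\ge0$ and the function $U(x):=xu(x)$ is increasing on $(0,1)$, then
\[
\|u\|_\laf\le\int_0^1u(s)g(s)\,ds\le(1+K)\|u\|_\laf ,
\]
infinite values being allowed.
\end{lem}

\begin{proof}
Since $U$ increases,
\[
u(x)=U(x)+U(x)\int_x^1\frac{ds}{s^2}\le U(x)+V(x),\qquad
V(x):=\int_x^1\frac{u(s)}s\,ds .
\]
Now $U^*(s)=U(1-s)$ and $V^*=V$ a.e. So, by $U\le u$ and Fubini's theorem,
\begin{align*}
\|U\|_\laf&=\int_0^1U(s)\vfi'(1-s)\,ds\le\int_0^1u(s)\vfi'(1-s)\,ds,\\
\|V\|_\laf&=\int_0^1V(x)\vfi'(x)\,dx=\int_0^1u(s)\frac{\vfi(s)}s\,ds .
\end{align*}
Adding gives the left inequality.

The first summand of $g$ increases and the second decreases. Hence, if
$\lambda(A)=t$, then
\[
\int_Ag(s)\,ds\le\int_{1-t}^1\vfi'(1-s)\,ds+\int_0^t\frac{\vfi(s)}s\,ds
\le(1+K)\vfi(t).
\]
Taking $A=\{u>\tau\}$ and integrating over $\tau>0$ gives the right
inequality.
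\end{proof}

In \cite[Theorem 3.6]{CR} both index conditions are imposed in each part of
the following result.

\begin{thm}\label{second}
Let $\vfi\not\equiv0$ be increasing and concave on $[0,1]$, with $\vfi(0)=0$.
\begin{itemize}
\item[(a)] If $\gamma_\vfi>0$, then $[\ces,\laf]$ coincides, with equivalent
norms, with the AL-space $L^1(w(y)\,dy)$, where $w(y):=\int_y^1g(x)\,dx/x$
and $g$ is as in Lemma \ref{linear}.
\item[(b)] If $\delta_\vfi<1$, then $[\ces,\marf]$ is not order isomorphic to
an AL-space.
\end{itemize}
\end{thm}

\begin{proof}
(a) Apply Lemma \ref{linear} to $u=\ces(|f|)$. By Fubini's theorem,
$\int_0^1ug=\int_0^1|f|w$, and so
\[
\|f\|_{[\ces,\laf]}\le\int_0^1|f(y)|\,w(y)\,dy\le(1+K)\|f\|_{[\ces,\laf]}
\]
for every measurable $f$.

(b) By \eqref{upper}, $\ces(1/\vfi)\le K/\vfi$ and $\|1/\vfi\|_\marf\le K$.
Thus $1/\vfi$ has norm at most $K^2$ in $[\ces,\marf]$. For $n\ge1$ put
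\[
t_n:=2^{-n},\qquad f_n:=\frac1{\vfi(t_n)}\,\chi_{(t_n/2,\,t_n]} .
\]
These functions are disjoint and $\sum_nf_n\le1/\vfi$. On $[t_n,2t_n]$, an
interval of length $t_n$, we have $\ces(f_n)\ge1/(4\vfi(t_n))$. Consequently,
in $[\ces,\marf]$,
\[
\|f_n\|\ge\frac14\quad\text{and}\quad\|f_1+\dots+f_N\|\le K^2,
\qquad n,N\ge1 .
\]
An order isomorphism onto an AL-space would give a constant $c>0$ with
$\|f_1+\dots+f_N\|\ge c\sum_{n\le N}\|f_n\|\ge cN/4$ for all $N$, which is
impossible.
\end{proof}

\begin{rem}
(a) Lemma \ref{linear} also applies to $u=F_y$ and gives
\[
\|F_y\|_\laf\le w(y)\le(1+K)\|F_y\|_\laf .
\]
By Theorem \ref{measure}(c) we recover the form in which \cite{CR} identifies
the space, namely $[\ces,\laf]=L^1(|m_\laf|)$ with equivalent norms. The
measure $|m_\laf|$ is finite because $\chi_{[0,1]}\in[\ces,\laf]$.

(b) The use of $1/\vfi$ is taken from \cite[Proposition 3.2]{CR}, where this
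function shows that $[\ces,\marf]\ne[\ces,\marf]_a$. Part (b) of the theorem
can also be deduced from that fact, or from \cite[Theorem 3]{KT}. The proof
above needs no description of the absolutely continuous part. Since the $f_n$
are simple, it applies equally to $L^1(m_\marf)$ when $\marf\ne\linf$.
\end{rem}

\end{document}
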